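# Edge conversion of Josephson waves and the limits of the sine-Gordon model in a trapped bosonic junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a harmonically trapped extended bosonic Josephson junction show that energy passes from the relative phase to the common mode, a process absent from the sine-Gordon model. We derive this transfer analytically from the coupled Gross-Pitaevskii equations. It is a three-wave resonance near each edge of the cloud, where the Josephson gap compensates the Bogoliubov dispersion. To leading order in the imprinted phase $\Phi_0$, and in the Thomas-Fermi limit, we obtain the transferred energy explicitly for any time and any ratio of the tunneling rate $J$ to the trap frequency $\omega_\parallel$. The transferred fraction grows with the atom number, even though the tunneling energy becomes negligible against the chemical potential. At late times it increases at the rate $\mathcal C\,\Phi_0^2\,\omega_{J0}$, where $\omega_{J0}$ is the Josephson frequency. We find $\mathcal C\approx0.05$ for $J\gg\omega_\parallel$ and $\mathcal C\approx0.6\,(J/\omega_\parallel)^2$ for $J\ll\omega_\parallel$. The leak is therefore as fast as the sine-Gordon nonlinearity itself unless $J\ll\omega_\parallel$.

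## I. Introduction

Two elongated condensates coupled by tunneling form an extended Josephson junction. At low energies their relative phase is expected to obey the sine-Gordon model, decoupled from the sound waves of the common mode [1]. The rapid relaxation to a phase-locked state observed by Pigneur *et al.* [2] has raised the question of how far this description holds in a real trap.

Mennemann *et al.* [3] reproduced the experiment with three-dimensional simulations and identified two stages. The first is linear dephasing, which they solved with spheroidal functions. In the second, energy flows from the antisymmetric to the symmetric sector. They found this flow numerically and showed that it persists at zero temperature and is reduced in flat-bottom traps.

Fitos and Takács [4] recently derived a universal locking time $\sqrt2/\omega_\parallel$ for the first stage. They also found that the cosine nonlinearity alone suppresses revivals. Their analysis stays within the sine-Gordon model. The coupling between the sectors has been studied in a box with a self-consistent approximation, where its effect was weak [5], and in uniform condensates [6,7]. To our knowledge, the transfer in a harmonic trap has no analytic description.

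Here we identify its mechanism and compute it without adjustable parameters. The result shows when the sine-Gordon description of a trapped junction fails, and how to preserve it without flattening the trap. We use the standard method of phase matching in inhomogeneous media [8,9]. The derivation is a matched asymptotic expansion in which the omitted terms are estimated. It does not provide rigorous error bounds, and no simulations were performed.

Section II defines the model and states the result. Section III derives the conversion law at a single edge. Section IV applies it to the harmonic trap and compares it with Ref. [3]. Section V concludes.

## II. Model and observables

### A. Coupled condensates

We set $\hbar=m=1$ and consider

$$
i\partial_t\psi_{L,R}=\Big[-\tfrac12\partial_z^2+\tfrac12\omega_\parallel^2z^2+g|\psi_{L,R}|^2-\mu+J\Big]\psi_{L,R}-J\psi_{R,L}. \tag{1}
$$

The ground-state density $\rho_0$ in each well defines the sound velocity $c$ through

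$$
c^2=g\rho_0=\mu\nu,\qquad \nu=1-\bar z^2,\qquad \bar z=z/R,\qquad \mu=\tfrac12\omega_\parallel^2R^2 .
$$

The local Josephson frequency is $\omega_J=\omega_{J0}\sqrt\nu$, with $\omega_{J0}=2\sqrt{J\mu}$. We use the dimensionless quantities

$$
\gamma=\frac{\sqrt2\,\omega_{J0}}{\omega_\parallel},\qquad s=\frac{\omega_\parallel t}{\sqrt2},\qquad \Lambda=\sqrt{\frac83}\,\frac{J}{\omega_\parallel}. \tag{2}
$$

The phases of the two fields are written as $\theta_{L,R}=\theta\pm\phi/2$. As in the zero-temperature study of Ref. [3], a uniform phase difference $\phi=\Phi_0$ is imprinted on the ground state. For small $\Phi_0$ this injects the energy

$$
E_0=J\Phi_0^2\int\rho_0\,dz=\frac{\omega_{J0}^2R\,\Phi_0^2}{3g}. \tag{3}
$$

Our observable is the energy of common-mode sound,

$$
E_s=\frac1g\int dz\,\big[(\partial_t\theta)^2+c^2(\partial_z\theta)^2\big]. \tag{4}
$$

The integral excludes small neighborhoods of the edges, which are shrunk to zero at the end.

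Exchanging the wells shows that $\phi$ is odd and $\theta$ is even in $\Phi_0$. The leading term of $E_s$ is thus of order $\Phi_0^4$. It is the response of $\theta$ to a source quadratic in the *linear* solution for $\phi$.

### B. Thomas-Fermi limit and main result

We increase the atom number in a fixed trap, so that $\mu\to\infty$ at fixed $J$ and $\omega_\parallel$. Then $\gamma\to\infty$ and $J/\mu\to0$. This is the limit in which one would expect the sine-Gordon model to become exact.

Let $\mathsf K$ and $\mathsf E$ be the complete elliptic integrals of modulus $\kappa$, and let $\kappa'=\sqrt{1-\kappa^2}$. For $j=0,1,\dots$ define $\kappa_j(s)$ and $w_j(s)$ by

$$
(2j+1)\,\kappa_j\mathsf K(\kappa_j)=s,\qquad w_j=\frac{\kappa_j^2\,\kappa_j'}{(2j+1)\,\mathsf E(\kappa_j)}. \tag{5}
$$

Set $G(x)=|x|\sin^2(\Lambda x)$. Our main result is

$$
\lim_{\gamma\to\infty}\lim_{\Phi_0\to0}\frac{E_s}{\gamma\,\Phi_0^2\,E_0}=\mathcal F(s,\Lambda), \tag{6}
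$$

where

$$
\mathcal F=\frac{3\pi}{4}\int_0^s ds'\Big\{\frac14\sum_j w_j^2\,G(2\kappa_j)+\sum_{j<l}w_jw_l\big[G(\kappa_j+\kappa_l)+G(\kappa_j-\kappa_l)\big]\Big\}. \tag{7}
$$

The function $\mathcal F$ is positive and increases with time. Since $\gamma\propto\sqrt\mu$, the transferred fraction $E_s/E_0$ grows with the atom number.

## III. Wave conversion at the edge

In the estimates below, $\omega_\parallel$ and $J$ are of order one. Then $\mu\sim\gamma^2$, while $R$ and the wave frequencies $\omega$ are of order $\gamma$. So is the slope $f=\omega_\parallel^2R$ of the potential at the edge.

### A. Location of the resonance

In the bulk, antisymmetric waves obey $\omega^2=\omega_J^2+c^2k^2$, and sound obeys $\Omega^2=c^2k^2$. Parametrize two antisymmetric waves as $(\omega_i,ck_i)=\pm\omega_J(\cosh\chi_i,\sinh\chi_i)$. Then

$$
(\omega_1+\omega_2)^2-c^2(k_1+k_2)^2=2\omega_J^2\big[1\pm\cosh(\chi_1-\chi_2)\big], \tag{8}
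$$

with the upper sign for frequencies of equal sign. This vanishes only when the total frequency and wave number are both zero. The bulk therefore has no resonance. Its forced response carries a fraction $O(\Phi_0^2J/\mu)$ of $E_0$, which does not contribute to Eq. (6).

Toward the edge, the relative effect of the gap on the dispersion falls as $\omega_J^2/\omega^2\sim\nu$. The Bogoliubov correction rises as $\omega^2/c^4\sim(\gamma\nu)^{-2}$. The two balance at $\nu\sim\gamma^{-2/3}$, which we call the *conversion zone*.

Still closer to the edge, at $\nu\lesssim\gamma^{-1}$, the excitations turn into free particles and are reflected. We call this the *particle zone*.

### B. Envelope equations

Let $y=R-z$, so that $c^2=fy$ near the edge, and let $h_{L,R}=g|\psi_{L,R}|^2$. For $j=L,R$, with $j'$ the other well and the upper sign for $L$, Eq. (1) becomes

$$
\partial_th_j+\partial_y(h_j\partial_y\theta_j)=\pm2J\sqrt{h_Lh_R}\,\sin\phi ,
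$$

$$
\partial_t\theta_j+\tfrac12(\partial_y\theta_j)^2+h_j-\frac{\partial_y^2\sqrt{h_j}}{2\sqrt{h_j}}=fy+J\Big(\sqrt{h_{j'}/h_j}\,\cos\phi-1\Big).
$$

In the conversion zone the second equation gives

$$
h_j=c^2-\partial_t\theta_j-\tfrac12(\partial_y\theta_j)^2-\frac{\partial_t\partial_y^2\theta_j}{4c^2}.
$$

Inserting this in the first, we obtain to quadratic order

$$
\partial_t^2\theta_j-\partial_y(c^2\partial_y\theta_j)+\frac{\partial_t^2\partial_y^2\theta_j}{4c^2}\pm2Jc^2\phi
=-2\,\partial_y\theta_j\,\partial_y\partial_t\theta_j-\partial_t\theta_j\,\partial_y^2\theta_j . \tag{9}
$$

The dispersion and tunneling terms are of relative size $\gamma^{-2/3}$. They act over $\gamma^{2/3}$ wavelengths and so produce phases of order one. The omitted linear terms are smaller by a further factor $\gamma^{-2/3}$. The omitted quadratic terms are smaller than those retained by the same factor.

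Introduce the sound travel time to the edge, $r=\int_0^y dy/c$, so that $c=fr/2$. Then $\partial_y(c^2\partial_y)=\partial_r^2+r^{-1}\partial_r$. Waves approaching the edge ($\sigma=+$) and leaving it ($\sigma=-$) have the form

$$
\theta_j=r^{-1/2}u_j(t+\sigma r,\,r),\qquad u_{L,R}=u_s\pm u_a/2 ,
$$

with a slow dependence on the second argument. Products of counterpropagating waves are off resonance. With primes denoting derivatives in the first argument, Eq. (9) reduces to

$$
2\sigma\,\partial_ru_j'=\frac{u_j''''}{4c^4}\pm2Jc^2u_a+\frac{3\,u_j'u_j''}{c^2\sqrt r}.
$$

We take the difference and the mean of these two equations, and integrate the mean once. To the required order,

$$
2\sigma\,\partial_ru_a'=\frac{4u_a''''}{f^4r^4}+Jf^2r^2u_a , \tag{10}
$$

$$
2\sigma\,\partial_ru_s=\frac{4u_s'''}{f^4r^4}+\frac{3\,(u_a')^2}{2f^2r^{5/2}} . \tag{11}
$$

### C. Reflection in the particle zone

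To connect the two values of $\sigma$ we need the linear reflection phase. The semiclassical calculation is due to Henkel [10]; see also Ref. [11]. We repeat it to fix the normalization.

A wave spends a time $O(\gamma^{-1/2})$ in the particle zone, so tunneling can be neglected there. The dispersion is $\omega^2=fyk^2+k^4/4$ for $y>0$ and $\omega=k^2/2-fy$ for $y<0$. Put $k_0=\sqrt{2\omega}$. The action from the turning point to $y=0$ is $k_0^3/3f$. From there to a point $y>0$ it is

$$
yk+\int_k^{k_0}y(q)\,dq=\frac1f\Big(\frac{2\omega^2}{k}-\frac{k^3}{6}-\frac{k_0^3}{3}\Big).
$$

The constants cancel in the sum. Using $k\simeq(\omega/c)(1-\omega^2/8c^4)$, we find the total action

$$
S\simeq\omega r+\frac{2\omega^3}{3f^4r^3}. \tag{12}
$$

The standing wave is proportional to $\cos(S-\pi/4)$. The healing layer, where the Thomas-Fermi profile fails, has width $f^{-1/3}$ and energy scale $f^{2/3}$. It changes $S$ by at most $O(f^{1/3}\omega^{-1/2})=O(\gamma^{-1/6})$.

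Thus the wave matches the regular hydrodynamic solution, the Bessel function $J_0(\omega r)$. In the bulk, $\phi$ is accordingly the regular solution of

$$
\partial_s^2\phi=\partial_{\bar z}(\nu\,\partial_{\bar z}\phi)-\gamma^2\nu\,\phi , \tag{13}
$$

which is the spheroidal solution of Ref. [3]. We denote its value at $\bar z=1$ by $a(t)=\sum_\omega a_\omega e^{-i\omega t}$, with $\omega$ of both signs. Equations (10) and (12), together with the asymptotic form of $J_0$, give

$$
u_a=\sum_\omega\frac{a_\omega\,e^{-i\omega(t+\sigma r)}}{(-2\pi i\sigma\omega)^{1/2}}\exp\Big[-i\sigma\Big(\frac{2\omega^3}{3f^4r^3}-\frac{Jf^2r^3}{6\omega}\Big)\Big]. \tag{14}
$$

We expand the symmetric wave in the same way,

$$
u_s=\sum_\Omega\frac{b^\sigma_\Omega(r)\,e^{-i\Omega(t+\sigma r)}}{(-2\pi i\sigma\Omega)^{1/2}}\exp\Big[-i\sigma\frac{2\Omega^3}{3f^4r^3}\Big]. \tag{15}
$$

No resonant conversion occurs in the particle zone. The Bogoliubov wave number $k(\omega)$ is increasing and strictly concave, so $k(\omega_1+\omega_2)$ lies strictly between $|k_1-k_2|$ and $k_1+k_2$.

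The nonresonant harmonics there have a relative amplitude no larger than the density modulation $\delta\rho/\rho_0$ at $c^2\sim\omega$. This is $O(a\gamma^{-1/4})$, whereas the resonant amplitude found below is $O(a)$. The matching condition is therefore $b^+_\Omega(0)=b^-_\Omega(0)$.

### D. Conversion law

Insert Eqs. (14) and (15) into Eq. (11), and use $\Omega^3-\omega_1^3-\omega_2^3=3\omega_1\omega_2\Omega$ for $\Omega=\omega_1+\omega_2$. This gives

$$
\sigma\,\partial_rb_\Omega^\sigma=\frac{3\,r^{-5/2}}{4\sqrt{2\pi}f^2}\sum_{\omega_1+\omega_2=\Omega}a_{\omega_1}a_{\omega_2}\,|\omega_1\omega_2\Omega|^{1/2}\,
e^{-i\sigma\pi(\epsilon_1+\epsilon_2+\epsilon_\Omega)/4}\,e^{i\sigma\epsilon(\alpha/r^3+\beta r^3)} . \tag{16}
$$

Here $\epsilon_1,\epsilon_2,\epsilon_\Omega$ are the signs of the three frequencies, $\epsilon$ is their product, and

$$
\alpha=\frac{2|\omega_1\omega_2\Omega|}{f^4},\qquad \beta=\frac{Jf^2|\Omega|}{6|\omega_1\omega_2|}.
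$$

The phase is stationary at $r^6=\alpha/\beta$, that is, at $c^6=3\omega_1^2\omega_2^2/16J$. Every pair of waves thus crosses a resonance twice, once approaching the edge and once leaving it.

The integral over $r$ is elementary. With $v=r^{-3/2}$,

$$
\int_0^\infty\frac{dr}{r^{5/2}}\,e^{i(\alpha/r^3+\beta r^3)}=\frac23\int_0^\infty dv\,e^{i(\alpha v^2+\beta/v^2)}
=\frac13\sqrt{\frac\pi\alpha}\;e^{i\pi/4+2i\sqrt{\alpha\beta}} . \tag{17}
$$

Two simplifications follow. The factor $\alpha^{-1/2}$ cancels all dependence of the modulus on $f$ and on the frequencies. The phase depends on the output frequency alone:

$$
2\sqrt{\alpha\beta}=|\Omega|\,t_e,\qquad t_e=\frac2f\sqrt{\frac J3}. \tag{18}
$$

Since $\epsilon_1+\epsilon_2+\epsilon_\Omega-\epsilon=2\epsilon_\Omega$, each passage changes $b_\Omega$ by

$$
-\int_0^\infty\sigma\,\partial_rb^\sigma_\Omega\,dr=\frac{i\sigma\epsilon_\Omega}{8}\sum_{\omega_1+\omega_2=\Omega} a_{\omega_1}a_{\omega_2}\,e^{i\sigma\epsilon_1\epsilon_2\Omega t_e}.
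$$

Adding the two passages yields

$$
b^{\rm out}_\Omega-b^{\rm in}_\Omega=-\frac14\sin(|\Omega|t_e)\sum_{\omega_1+\omega_2=\Omega}\epsilon_1\epsilon_2\,a_{\omega_1}a_{\omega_2}.
$$

Let $\mathcal H$ be the Hilbert transform in time, with $\mathcal H\cos\omega t=\sin\omega t$ for $\omega>0$. The conversion law then takes the compact form

$$
\boxed{\,b^{\rm out}(t)-b^{\rm in}(t)=\tfrac14\,\sin\!\big(t_e|\partial_t|\big)\,\big[\mathcal Ha(t)\big]^2\,} \tag{19}
$$

The sine describes interference between the two passages, as in Stückelberg oscillations [12]. Each passage is efficient even for small $J$, but the two cancel as $J\to0$.

In a single condensate, a traveling wave carries the flux $c\langle(\partial_t\theta_j)^2\rangle/g$. If its amplitude in the normalization of Eq. (14) is $\Theta$, this equals $f\omega\Theta^2/8\pi g$. Antisymmetric and symmetric waves of amplitudes $A$ and $B$ therefore carry the powers

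$$
P_a=\frac{f\omega A^2}{16\pi g},\qquad P_s=\frac{f\Omega B^2}{4\pi g}. \tag{20}
$$

For $a=A\cos\omega t$, the fraction of the power converted in one reflection is

$$
\eta=\frac{A^2}{8}\sin^2(2\omega t_e). \tag{21}
$$

The envelope approximation does not cover the time-averaged part of the source, which is the radiation pressure. This shifts the local chemical potential by $\delta h\sim gP_a/c^3$, with a cutoff at $c^2\sim\omega$. The associated energy $\int dy\,\delta h^2/g$ is $O(\Phi_0^2E_0)$, smaller by $1/\gamma$ than the term kept in Eq. (6).

## IV. Energy transfer in the harmonic trap

### A. Arrival of the waves at the edge

For large $\gamma$, Eq. (13) is solved by rays [13]. The ray starting at $\bar z_0>0$ has $k=0$ initially. It keeps the frequency $\omega=\kappa\,\omega_{J0}$, where $\kappa'=\bar z_0$. Its group velocity $c^2k/\omega$ gives

$$
\Big|\frac{d\bar z}{ds}\Big|=\frac1\kappa\sqrt{(1-\bar z^2)(\bar z^2-\kappa'^2)} .
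$$

The ray reaches the edge at $s=\kappa\mathsf K(\kappa)$ and then bounces between the edge and $\bar z_0$. The rays arriving at time $s$ are therefore those with $\kappa=\kappa_j(s)$ of Eq. (5), and

$$
a(t)=\sum_jA_j\cos\vartheta_j(t),\qquad \dot\vartheta_j=\omega_j=\kappa_j\omega_{J0}. \tag{22}
$$

The amplitudes follow from energy conservation along the rays. From $d(\kappa\mathsf K)/d\kappa=\mathsf E/\kappa'^2$ we get

$$
\Big|\frac{d\bar z_0}{ds}\Big|=\frac{\kappa_j\kappa_j'}{(2j+1)\mathsf E(\kappa_j)}.
$$

The initial energy density is $J\mu\kappa^2\Phi_0^2/g$. Multiplying it by $R\,|d\bar z_0/dt|$ gives the arriving power. Equating this to $P_a$ in Eq. (20), we find

$$
A_j^2=2\pi\gamma\,\Phi_0^2\,w_j . \tag{23}
$$

The amplitude at the edge exceeds the imprinted one by a factor of order $\sqrt\gamma$. This focusing is the reason the transfer grows with the atom number.

Equation (23) can be checked independently at early times, when only the region $\nu\simeq2(1-\bar z)$ matters. The modes of Eq. (13) are then Laguerre functions, and

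$$
a=2\Phi_0\sum_n(-1)^n\cos\big[s\sqrt{2\gamma(2n+1)}\big].
$$

Poisson summation and stationary phase give $\kappa_j=2s/[(2j+1)\pi]$ and $A_j^2=4\gamma\Phi_0^2\kappa_j^2/(2j+1)$. These agree with Eqs. (5) and (23) for small $\kappa$.

At fixed $s$, $A_j$ falls as $j^{-3/2}$, so the sums converge absolutely. The rays of low frequency, which start inside the conversion zone, have vanishing weight as $\gamma\to\infty$.

### B. Transferred energy

We apply Eq. (19) with $\mathcal Ha=\sum_jA_j\sin\vartheta_j$. The emitted sound has two kinds of components:

- second harmonics at $\Omega=2\omega_j$, with amplitude $\frac18A_j^2\,|\sin\Omega t_e|$;
- sum and difference tones at $\Omega=\omega_j\pm\omega_l$ for $j<l$, with amplitude $\frac14A_jA_l\,|\sin\Omega t_e|$.

For the harmonic trap, $f=\omega_\parallel\sqrt{2\mu}$ and hence $\omega_{J0}t_e=\Lambda$.

The powers of these components add. Cross terms have phases proportional to $\gamma$ and vanish after time integration, unless two frequencies agree on a whole interval. The same holds for interference with sound emitted earlier, which reaches an edge again after delays that are multiples of $s=\pi$.

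Such an agreement cannot occur. Each $\kappa_j$ is analytic in $s$, so the agreement would extend to all large $s$, where $1-\kappa_j\simeq8e^{-2s/(2j+1)}$. The slowest exponentials would then have to cancel. For equal delays, this forces the two components to be the same. For unequal delays, it requires a positive rational power of $e^\pi$ to equal $1$ or $2$, which is impossible because $e^\pi$ is transcendental.

Write $\{\cdots\}$ for the bracket in Eq. (7). Summing $P_s$ over the components and the two edges, and using Eq. (23), we obtain

$$
\frac{dE_s}{dt}=2\cdot\frac{f\omega_{J0}}{64\pi g}\,(2\pi\gamma\Phi_0^2)^2\,\{\cdots\}.
$$

We divide by Eq. (3) and use $f=\omega_\parallel^2R$ and $\gamma^2\omega_\parallel^2=2\omega_{J0}^2$:

$$
\frac1{E_0}\frac{dE_s}{dt}=\frac{3\pi}{4}\,\Phi_0^2\,\omega_{J0}\,\{\cdots\}. \tag{24}
$$

Since $\omega_{J0}\,dt=\gamma\,ds$, this establishes Eqs. (6) and (7).

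All terms in Eq. (7) are nonnegative. The second harmonic of the first arrivals alone gives the lower bound

$$
\mathcal F(s,\Lambda)\ge\frac{3\pi}{8}\int_0^{\kappa_0(s)}\frac{\kappa^5\sin^2(2\Lambda\kappa)}{\mathsf E(\kappa)}\,d\kappa . \tag{25}
$$

For large $s$ and $\Lambda$ the right side lies between $1/16$ and $\pi/32$, because $1\le\mathsf E\le\pi/2$.

### C. Rate at late times

For $s\gg1$ many arrivals overlap. With $x=s/(2j+1)=\kappa\mathsf K$, the sum $\sum_j(2j+1)^{-1}(\cdots)$ becomes the integral $\int(\cdots)\,dx/2x$. Hence $\sum_jw_j(\cdots)\to\int dW\,(\cdots)$, where

$$
dW=\frac{\kappa\,d\kappa}{2\kappa'\,\mathsf K(\kappa)},\qquad 0<\kappa<1 .
$$

The diagonal terms of Eq. (7) are $O(1/s)$ and drop out. The rate in Eq. (24) tends to the constant

$$
\Gamma=\mathcal C(\Lambda)\,\Phi_0^2\,\omega_{J0},\qquad
\mathcal C=\frac{3\pi}{8}\iint dW_1\,dW_2\,\big[G(\kappa_1+\kappa_2)+G(\kappa_1-\kappa_2)\big]. \tag{26}
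$$

This applies while $E_s\ll E_0$ and the antisymmetric dynamics is still linear, which holds for $1\ll s\ll1/(\gamma\Phi_0^2)$. The two limits of $\mathcal C$ are

$$
\mathcal C\to\frac{3\pi}{8}\iint dW_1dW_2\,\max(\kappa_1,\kappa_2)\approx0.05\qquad(J\gg\omega_\parallel), \tag{27}
$$

$$
\mathcal C\simeq\frac{\pi J^2}{\omega_\parallel^2}\iint dW_1dW_2\,\big[(\kappa_1+\kappa_2)^3+|\kappa_1-\kappa_2|^3\big]\approx0.6\,\frac{J^2}{\omega_\parallel^2}\qquad(J\ll\omega_\parallel). \tag{28}
$$

The decimal values are rough hand quadratures of the displayed integrals.

The cosine of the sine-Gordon model shifts the oscillation frequency by $\Phi_0^2\omega_{J0}/16$. The ratio of the leak rate to this shift is $16\,\mathcal C$, which depends on neither the amplitude nor the atom number. For $J\gg\omega_\parallel$ it is about $0.8$. By the time the cosine has shifted the phase by $0.1$ rad, about $8\%$ of the energy has left the sector. Lowering the amplitude or adding atoms cannot separate the two effects.

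### D. Comparison with the simulations

The arrival times depend only on the trap frequency. The fraction of $E_0$ that has reached an edge by time $s$ is

$$
1-\tfrac32\kappa_0'+\tfrac12\kappa_0'^{\,3}.
$$

For $\omega_\parallel/2\pi=12$ Hz this is $2\%$ at 15 ms, $21\%$ at 30 ms and $76\%$ at 60 ms. Reference [3] finds little transfer at early times and dominant transfer between 30 and 60 ms. The edge mechanism accounts for this window without a fit.

The experimental regime has $\gamma\approx25$ [4]. A Thomas-Fermi estimate for the parameters of Ref. [3] gives $J/\omega_\parallel\approx1.5$. With $|\Phi_0|=1.25$ we have $\gamma\Phi_0^2\approx40$, and Eq. (25) would give $E_s>E_0$. The conversion must therefore leave the perturbative regime during the first arrival, consistent with the equipartition found in Ref. [3].

This comparison is qualitative. Our expansion does not describe saturation, and at these parameters the conversion zone is not narrow.

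### E. Suppressing the transfer

Equation (21) used only that the potential is linear near the edge. Restoring units, a wave of power $P_a$ meeting an edge of slope $f$ loses the fraction

$$
\eta=\frac{2\pi m g P_a}{\hbar^2f\omega}\,\sin^2\!\Big(\frac{4\omega}{f}\sqrt{\frac{m\hbar J}{3}}\Big). \tag{29}
$$

Once the argument of the sine is small, $\eta$ falls as $f^{-3}$, provided the slope still spans many wavelengths. This agrees with the much weaker transfer found for a box in Ref. [3].

Equation (28) offers a way to suppress the leak in the harmonic trap itself. In the window

$$
J\ll\omega_\parallel\ll\omega_{J0}=2\sqrt{J\mu/\hbar}, \tag{30}
$$

the junction is long and its spectrum has many modes, yet the two passages through the resonance nearly cancel. The leak rate is then smaller than the sine-Gordon frequency shift by a factor of about $10\,(J/\omega_\parallel)^2$.

## V. Conclusion

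We have derived the energy transfer that ends the sine-Gordon stage in a harmonically trapped junction, previously known from simulations. The trap focuses Josephson waves onto the edges of the cloud. There they cross a three-wave resonance twice and emit sound according to Eq. (19). This gives the full time dependence of the transferred energy, Eq. (7), and its late-time rate, Eq. (26).

The usual condition $\hbar J\ll\mu$ is therefore not sufficient for the two sectors to decouple on the time scale of sine-Gordon interactions. In a harmonic trap one also needs $J\ll\omega_\parallel$. For $J\gtrsim\omega_\parallel$, the transfer emphasized in Ref. [3] and the cosine nonlinearity emphasized in Ref. [4] are of the same order.

Our results hold at zero temperature, for classical fields, and to leading order in the imprinted phase. Saturation at large amplitude and the effect of thermal phonons remain open. Equations (7) and (26) can be tested directly by integrating Eq. (1) at small $\gamma\Phi_0^2$.
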